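\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HC}{\mathcal H}
\newcommand{\sq}{\mathsf q}

\begin{document}
\title{Zonal Spherical Functions for Generalised Satake Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zonal spherical functions of every generalised Satake diagram of finite type are Macdonald--Koornwinder polynomials, and we determine the parameters. For all Satake diagrams and most generalised ones, the matrix spherical functions of any small pair of types are also such polynomials, times a fixed function. An example of type $\mathsf G_2$ shows that the usual condition on the non-standard parameters cannot be dropped.
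\end{abstract}
\maketitle

\section{Introduction}
The zonal spherical functions (ZSF) of quantum symmetric pairs are now known for every Satake diagram. After case studies such as \cite{Koo93,NDS97,DN98,Sug99}, Letzter \cite{Le04} treated the standard pairs with reduced restricted root system. Schl\"osser \cite[Theorem~7.2]{Sch26} reached all types but $\mathsf{FII}$, and Han \cite{Han26} proved the conjecture made there for $\mathsf{FII}$.

The underlying coideal subalgebras exist for the larger class of \emph{generalised} Satake diagrams of Regelskis and Vlaar \cite{RV20}, which has new members for every simple Lie algebra outside type $\mathsf A$. These belong to no symmetric space, their classical limit is usually not reductive, and the standard proof of complete reducibility fails for them \cite{KM26}. We identify the ZSF of all generalised Satake diagrams with Macdonald--Koornwinder polynomials (Theorem~\ref{thm-zsf}). For instance, $\mathsf E_8$ with black nodes $\mathsf E_7$ gives the Askey--Wilson parameters $(q^{29},q^{19},q^{11},q)$, and one diagram of type $\mathsf G_2$ gives parameters involving cube roots of unity. The proof covers the Satake diagrams too, without using the earlier identifications.

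The same method applies to matrix spherical functions whose highest weights form a single translate of the spherical monoid. That these always lead to Macdonald--Koornwinder polynomials is asserted without proof at the end of \cite{Sch26}; special cases are in \cite{EK94,OS05,Mee25,MS25,Sch26}. We prove it for every diagram that avoids two non-Satake types of rank~1, and so for all Satake diagrams (Theorem~\ref{thm-small}).

Reducing radial parts to rank~1 is Letzter's idea. In \cite{Le04,Sch26} it is applied to the leading coefficient of one small operator, whose existence is a separate problem. We apply it to the whole Harish-Chandra series and obtain a rigidity theorem (Theorem~\ref{thm-rigid}) that needs no small operator. For the Macdonald operators themselves, such series and their rank reduction were studied by Letzter and Stokman \cite{LS08}.

\subsection{Structure}
Section~\ref{sec-general} fixes notation and describes the spherical weights. Section~\ref{sec-red} proves the rigidity theorem, and Section~\ref{sec-rad} shows that spherical functions meet its hypotheses. Section~\ref{sec-rk1} computes the ZSF in rank~1. The two main theorems follow in Sections~\ref{sec-link} and~\ref{sec-small}. Section~\ref{sec-limits} shows that neither the condition on the diagram nor the one on the non-standard parameters can be omitted.

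\section{General Definitions and Notations}\label{sec-general}
\subsection{Quantum Group}
Let $k=\overline{\mathbb C(q)}$, with compatible rational powers of $q$. Let $\mathfrak g$ be semisimple, with simple roots $\alpha_i$ ($i\in I$), weight lattice $X$, dominant weights $X^+$, fundamental weights $\omega_i$, Weyl vector $\rho$ and longest Weyl group element $w_0$. The quantum group $\U$ has generators $E_i,F_i,K_\mu$ ($\mu\in X$). We put $K_i=K_{\alpha_i}$ and $q_i=q^{|\alpha_i|^2/2}$, and use
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The elements $\hat E_i=E_iK_i^{-1}$ satisfy
\begin{equation}\label{eq-comm}
\hat E_iF_j-q^{(\alpha_i,\alpha_j)}F_j\hat E_i=\delta_{ij}q_i^2\frac{1-K_i^{-2}}{q_i-q_i^{-1}}.
\end{equation}
The simple module $L(\lambda)$ has highest weight vector $\xi_\lambda$ and weight projections $\pi_\mu$. For $\mu\in X^+$ there is a central element $z_\mu$ that acts on $L(\lambda)$ by
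\[
\chi_\mu(\lambda)=\sum_\nu\dim L(\mu)_\nu\,q^{2(\lambda+\rho,\nu)}.
\]
It lies in the right adjoint module generated by $K_{2\mu}$ and in the left adjoint module generated by $K_{2w_0\mu}$ \cite{JL94}. Hence
\begin{equation}\label{eq-centre}
z_\mu\in K_{2\mu}\,k\langle F_i,\hat E_i\mid i\in I\rangle\ \cap\ K_{2w_0\mu}\,k\langle F_iK_i,E_i\mid i\in I\rangle .
\end{equation}

\subsection{Diagrams}
Let $I=I_\bullet\sqcup I_\circ$ (black and white nodes), let $w_\bullet$ be the longest element for $I_\bullet$, and let $\tau$ be an involutive diagram automorphism that acts on $I_\bullet$ as $-w_\bullet$. We assume that the diagram is connected up to $\tau$; the ZSF of a disjoint union are products. Put
\[
\Theta=-w_\bullet\tau,\quad \mathfrak a=(X\otimes\Q)^{-\Theta},\quad \tilde\mu=\tfrac12(\mu-\Theta\mu),\quad \beta_i=2\tilde\alpha_i .
\]
For white $i$, the rank-1 subdiagram $I[i]$ consists of the components of $I_\bullet\cup\{i,\tau i\}$ that meet $\{i,\tau i\}$.

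\begin{definition}[\cite{RV20}]
$(I_\bullet,\tau)$ is a \emph{generalised Satake diagram} if no $I[i]$ is of type $\mathsf A_2$ with one black node.
\end{definition}

We assume this until Section~\ref{sec-limits}. The Satake diagrams of rank~1 are $\mathsf{AI}_1$, $\mathsf{AIV}_n$ ($n\ge2$), $\mathsf{CII}_n$ ($n\ge3$), $\mathsf{FII}$, and the spheres $\mathsf S_N=(\mathfrak{so}_N,\mathfrak{so}_{N-1})$ for $N\ge4$. The spheres comprise $\mathrm{diag}(\mathsf A_1)$, $\mathsf{AII}_3$, $\mathsf{BII}$ and $\mathsf{DII}$. By \cite[Table~1]{RV20}, the remaining diagrams of rank~1 are:
\begin{itemize}
\item $\mathsf C_n^*$ ($n\ge2$): type $\mathsf C_n$ with the first node white;
\item $\mathsf G_2^*$: type $\mathsf G_2$ with the short node white;
\item $\mathsf H(\mathfrak g)$, for $\mathfrak g$ simple and not of type $\mathsf A$ or $\mathsf C$: the white node is the one not orthogonal to the highest root.
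\end{itemize}

Let $I_{\rm ns}=\{i\mid\Theta\alpha_i=-\alpha_i\}$ and
\[
\Lambda=\{\lambda\in X\cap\mathfrak a\mid(\lambda,\alpha_i^\vee)\in2\Z\text{ for }i\in I_{\rm ns}\},\qquad
\mathcal S=\{i\in I_{\rm ns}\mid\alpha_i\in\Lambda\}.
\]
Then $\mu-\Theta\mu\in\Lambda$ for all $\mu\in X$. The monoid $\Lambda^+=\Lambda\cap X^+$ is free, with one generator $\varpi_i\in\{\omega_i,2\omega_i,\omega_i+\omega_{\tau i}\}$ for each white $\tau$-orbit, and $\varpi_i\perp\beta_j$ for distinct orbits. In rank~1 we have $w_0\varpi=-\varpi$, with $\varpi=\beta/2$ for $\mathsf{AI}_1,\mathsf S_N,\mathsf C_n^*$ and $\varpi=\beta$ otherwise.

Let $\gamma_i\in\{\beta_i,2\beta_i\}\subset\Lambda$ be twice the projection of $\varpi_i$ to $\Q\beta_i$. Then $(\varpi_j,\gamma_i^\vee)=\delta_{ij}$, and $(\gamma_i,\gamma_j)\le0$ for distinct orbits. So the $\gamma_i$ are the simple roots of a reduced root system $R$ with weight lattice $\Lambda$. Let $W=\langle r_i\rangle$ be its Weyl group. The reflection $r_i$ is induced by the longest element for $I[i]$, so $-w_0\Lambda^+=\Lambda^+$.

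We have $\gamma_i\in2\Lambda$ if $\gamma_i=2\beta_i$ or $i\in\mathcal S$. In any root system, $\gamma_i\in2\Lambda$ holds only for the long simple root in type $\mathsf C_r$, $r\ge1$. For $\eta\in\mathfrak a$ we write $\eta\ge0$ if $\eta\in\sum_i\Q_{\ge0}\gamma_i$.

\subsection{Coideal Subalgebras}
Let $\U_\bullet$ be generated by $E_j,F_j,K_j^{\pm1}$ ($j\in I_\bullet$), and let $\M$ be generated by $\U_\bullet$ and the $K_\mu$ with $\Theta\mu=\mu$. With Lusztig's braid operators put $Y_i=T''_{w_\bullet,1}(E_{\tau i})$. The algebra $\B=\B_{\bm c,\bm s}$ is generated by $\M$ and
\[
B_i=F_i+\bm c_iY_iK_i^{-1}+\bm s_iK_i^{-1}\qquad(i\in I_\circ).
\]
Here $\bm c_i\in k^\times$ and $\bm s_i\in k$ obey the usual conditions
\begin{equation}\label{eq-par}
\bm c_i=\bm c_{\tau i}\ \text{ if }(\alpha_i,\Theta\alpha_i)=0,\qquad \bm s_i=0\ \text{ if }i\notin\mathcal S.
\end{equation}
We use three facts from \cite[Lemma~3.5, Theorem~4.4, Propositions~5.2 and~6.2]{Kol14}, which hold for generalised Satake diagrams by \cite[\S4]{RV20}.
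\begin{itemize}
\item[(B1)] $\Delta(\B)\subset\B\otimes\U$.
\item[(B2)] $Y_i$ and $E_{\tau i}$ generate the same module under the left adjoint action of $\U_\bullet$. For white $i$, the right adjoint $\U_\bullet$-module generated by $F_i$ is finite-dimensional.
\item[(B3)] Put $B_j=F_j$ for black $j$. If the monomials $F_J$ form a basis of $\U^-$, then the $B_J$ form a basis of $\B$ as a right module over the algebra generated by the black $E_j$ and the $K_\mu\in\M$.
\end{itemize}
A vector or functional is \emph{invariant} if $\B$ acts on it by the counit $\epsilon$. By (B1), the maps $v\otimes(\cdot)$ and $f\otimes1$ are $\B$-linear for invariant $v$ and $f$. So tensor products of invariants are invariant. Also, invariant vectors in $L(\lambda)$ correspond to invariant functionals on $L(-w_0\lambda)$.

Fix a second such algebra $\B'=\B_{\bm d,\bm t}$. Conjugation by a character $h$ of $X$ multiplies $\bm c_i$ by $h(\beta_i)$ and $\bm s_i$ by $h(\alpha_i)$. It changes the restrictions defined below only by rescaling the monomials $e^\mu$. We therefore normalise
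\begin{equation}\label{eq-norm}
\begin{aligned}
&\bm c_i=\bm d_i=q_i^{-1}\ \ (\mathsf{AI}_1),&&\bm c_i\bm c_{\tau i}=\bm d_i\bm d_{\tau i}\ \ (\mathsf{AIV}_n),\\
&\bm d_i=-\bm c_i\ \ (\mathsf C_n^*),&&\bm d_i=\bm c_i\ \ (\text{otherwise}),
\end{aligned}
\end{equation}
according to the type of $I[i]$. For $i\in I_{\rm ns}$ write $\bm s_i=[u_i]_i$ and $\bm t_i=[u_i']_i$, where $[u]_i=(u-u^{-1})/(q_i-q_i^{-1})$. By \cite{Koo93}, the eigenvalues of $B_i$ on an $i$-string of dimension $n+1$ are
\begin{equation}\label{eq-string}
[q_i^{n-2j}u_i]_i\qquad(0\le j\le n).
\end{equation}

Let $\mathcal K$ be the span of the $K_{-\nu}$ with $0\le\nu\in\Lambda$. Let $\U^-_n$ be the span of the monomials in the $F_i$ with $n$ white letters.

\begin{lemma}\label{lem-iwasawa}
A word in elements of $\M$ and $n$ white letters $F_i,\hat E_i$ lies in $\U_n^-\B+\sum_{n'<n}\mathcal K\U^-_{n'}\B$. In particular $\U=\U^-\U^0\B$.
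\end{lemma}
\begin{proof}
Move all $F_i$ to the left by \eqref{eq-comm}. A white commutator removes two white letters, and $K_i^{-2}\in\mathcal K\M$. By (B2),
\[
\hat E_{\tau i}\in\M Y_iK_i^{-1}\M\subset\B+\M F_i\M+\mathcal K\M .
\]
Insert this for the last white $\hat E$. Now use induction on $n$ and on the number of white letters $\hat E$.
\end{proof}

\subsection{Spherical Functions}
The next statement is a Cartan--Helgason theorem. A general branching law of this kind is proved in \cite{KM26}; we give the short argument that we need.

\begin{proposition}\label{prop-ch}
\begin{enumerate}
\item $L(\lambda)=\B\xi_\lambda$ and $L(\lambda)^*=\xi_\lambda^*\B$.
\item For $\lambda\in\Lambda^+$, the module $L(\lambda)$ has a non-zero invariant vector and functional. They are unique up to scalars, and their weights lie in $\Lambda$.
\item Suppose that for no $i\in\mathcal S$ both $u_i^2$ and $u_i'^2$ lie in $-q_i^\Z$. Then no other $L(\lambda)$ has both a $\B$-invariant vector and a $\B'$-invariant functional.
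\end{enumerate}
\end{proposition}
\begin{proof}
Since $B_i-F_i$ does not lower weights, every highest weight module is generated over $\B$ by its highest vector. Together with Lemma~\ref{lem-iwasawa} this gives (1), and hence uniqueness. It also shows that invariants require $\lambda\in\mathfrak a$. Then (3) follows from \eqref{eq-string}, applied to the $i$-string through $\xi_\lambda$.

Let $\lambda\in\Lambda^+$. By (B3) the Verma module has an invariant functional $f$ with $f(\xi_\lambda)=1$. It descends to $L(\lambda)$ if it kills the singular vectors $F_i^{(\lambda,\alpha_i^\vee)+1}\xi_\lambda$, because these generate the maximal submodule over $\B$. For $i\notin I_{\rm ns}$ this holds since their weight is not in $\mathfrak a$. For $i\in I_{\rm ns}$ it holds by \eqref{eq-string}, since $(\lambda,\alpha_i^\vee)$ is even. Vectors are obtained by duality. Finally, $B_i-\epsilon(B_i)$ is homogeneous for the grading by $X/\Lambda$, so by uniqueness the invariants are homogeneous too.
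\end{proof}

Let $\Gamma$ and $\Gamma'$ be finite-dimensional modules over $\B$ and $\B'$. The \emph{elementary spherical functions} of weight $\lambda$ are the maps $\Phi(g)=fgv$ ($g\in\U$) attached to
\[
f\otimes v\in\mathcal E(\lambda):=\Hom_{\B'}(L(\lambda),\Gamma')\otimes\Hom_\B(\Gamma,L(\lambda)).
\]
Their shifted restriction is
\[
\Res\Phi=\sum_\mu q^{-(\rho,\tilde\mu)}\,f\pi_\mu v\;e^{\tilde\mu}\in k[\mathfrak a]\otimes\Hom(\Gamma,\Gamma').
\]
If $f,v\ne0$, the leading coefficient, that of $e^{\tilde\lambda}$, is non-zero. Indeed, by Proposition~\ref{prop-ch}(1) it is a composite of two non-zero $\M$-maps through the simple module $\U_\bullet\xi_\lambda$.

For $\Gamma=\Gamma'=\epsilon$ we obtain the ZSF $\phi_\lambda$ ($\lambda\in\Lambda^+$), normalised by $f\pi_\lambda v=1$. They depend polynomially on $\bm d$ and $\bm t$. By (B1), a product $\phi_\lambda\Phi$ is a sum of elementary spherical functions for $(\Gamma',\Gamma)$, and $\Res(\phi_\lambda\Phi)=\Res\phi_\lambda\Res\Phi$.

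\begin{definition}
The pair $(\Gamma',\Gamma)$ is \emph{small}, with \emph{bottom} $\lambda_0$, if $\mathcal E(\lambda)$ is a line $k\Phi_\lambda$ for $\lambda\in\lambda_0+\Lambda^+$ and is zero otherwise.
\end{definition}

\section{Rank-1 Reduction}\label{sec-red}
This section involves only $R$, $W$ and $\Lambda$. Let $m_\mu$ be the orbit sums, and put $T_\nu e^\mu=q^{(\nu,\mu)}e^\mu$. Let $\mathcal O$ be the ring of fractions $g/h$, where $g,h$ are linear combinations of the $e^{-\eta}$ with $\eta\ge0$ and $h$ has non-zero constant term. Write $a(\infty)$ for the constant term of the expansion of $a\in\mathcal O$. An operator \emph{of type} $\mu\in\Lambda^+$ is a finite sum
\[
D=\sum_{\nu\in\Lambda,\ \nu\le\mu}a_\nu T_\nu,\qquad a_\nu\in\mathcal O,\quad a_\mu(\infty)\ne0 .
\]

\subsection{Admissible Families}
\begin{definition}
Let $P_\lambda=e^\lambda+\text{l.o.t.}$ ($\lambda\in\Lambda^+$) be a basis of $k[\Lambda]^W$. Its \emph{operators} are those of any type that have all $P_\lambda$ as eigenfunctions. The family is \emph{admissible} if
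\begin{itemize}
\item[(A1)] it has an operator of type $2\varpi_j$ for each $j$, and its operators have simple joint spectrum;
\item[(A2)] $m_\mu P_\lambda$ is a linear combination of the $P_{\lambda+\nu}$ with $|\nu|\le|\mu|$.
\end{itemize}
\end{definition}

Fix $i$ and put $x=e^{\gamma_i/2}$, $T=T_{\gamma_i/2}$ and $Q=Q_i=q^{|\gamma_i|^2/4}$. Thus $T$ substitutes $Qx$ for $x$. Let $P^{[i]}_\lambda$ be the part of $P_\lambda$ supported on $\lambda+\Q\gamma_i$.

Let $\mu\in\Lambda^+$ be orthogonal to $\gamma_i$. The $\nu$ in (A2) satisfy $\nu\le\mu$, and the only one in $\mu+\Q\gamma_i$ is $\mu$. Hence $e^\mu P_\lambda^{[i]}=P^{[i]}_{\lambda+\mu}$, and so
\[
P_\lambda^{[i]}=e^{\lambda-m\gamma_i/2}P_{i,m}(x),\qquad m=(\lambda,\gamma_i^\vee),
\]
for monic symmetric Laurent polynomials $P_{i,m}$ of degree $m$. We call them the \emph{rank-1 reduction} of the family at $i$.

\begin{lemma}\label{lem-poles}
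A difference operator $D=\sum a_\nu T_\nu$ with rational coefficients that preserves $k[\Lambda]^W$ is determined by its action there. It is $W$-invariant, and $a_\nu\in k(\Lambda)$. If it has type $\mu$, then $a_\mu$ has as denominator a product of factors $1-ce^{-\gamma}$ with $\gamma\in R^+$ and $(\gamma,\mu)\ne0$.
\end{lemma}
\begin{proof}
Fix $\nu$, and choose $f_{\nu'}\in k[\Lambda]^W$ for each other shift $\nu'$ of $D$. Perform the operations $D\mapsto D\circ f_{\nu'}-(T_{\nu'}f_{\nu'})D$ in turn and apply the result to $1$. This gives
\begin{equation}\label{eq-isolate}
a_\nu\prod_{\nu'\ne\nu}(T_\nu f_{\nu'}-T_{\nu'}f_{\nu'})\in k[\Lambda]\cdot D(k[\Lambda]^W).
\end{equation}
At a point $h$ of the torus, the product can be made non-zero unless $w(hq^\nu)=hq^{\nu'}$ for some $w\in W$ and $\nu'\neq\nu$. So $a_\nu\in k(\Lambda)$, and $D$ is determined by its action. In particular $wDw^{-1}=D$.

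The exceptional set contains a divisor only if $w=r_\gamma$ is a reflection and $\nu'-\nu\in\Q\gamma$, and then $e^\gamma$ is constant on that divisor. Suppose $\nu=\mu$ and $(\gamma,\mu)=0$. Then $\mu$ is the midpoint of the shifts $\nu',r_\gamma\nu'\le\mu$, which forces $\nu'=\mu$.
\end{proof}

In particular, the operators of a family commute. We expand them in the ring of formal series in $e^{-\eta}T_{-\nu}$ ($0\le\eta,\nu\in\Lambda$), with the $T_\mu$ adjoined. Write $D=\sum_\eta e^{-\eta}D_\eta(T)$.

\begin{lemma}\label{lem-hc}
An admissible family has a unique series $\HC=\sum_\eta e^{-\eta}H_\eta(T)$ with $H_0=1$ such that $D=\HC D_0\HC^{-1}$ for all its operators. Each $H_\eta$ is the expansion of a rational function as a power series in the $T_{-\nu}$, $\nu\ge0$. For Zariski-generic $q^\lambda$, the value $H_\eta(q^\lambda)$ is the coefficient of $e^{\lambda-\eta}$ in $P_\lambda$.
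\end{lemma}
\begin{proof}
Take $D$ of strictly dominant type $\mu$. The equation $D\HC=\HC D_0$ reads
\[
\big(D_0(T)-D_0(q^{-\eta}T)\big)H_\eta=\sum_{\eta'<\eta}D_{\eta-\eta'}(q^{-\eta'}T)H_{\eta'} .
\]
For $\eta\ne0$ the bracket is $T_\mu$ times a unit, so there is a unique solution. The coefficients of $P_\lambda$ obey the same recursion at $T=q^\lambda$. If $D'$ commutes with $D$, then $\HC^{-1}D'\HC$ commutes with $D_0$. It therefore has no terms with $\eta\ne0$, and equals $D'_0$.
\end{proof}

Let $p$ be the coefficient of $T_0$ in $\HC$; it plays the role of the series $p$ in \cite{Le04,Sch26}. Every operator of type $\mu$ of the family has
\begin{equation}\label{eq-top}
a_\mu=a_\mu(\infty)\,p/(T_\mu p).
\end{equation}
Grouping the terms of a series by the classes of $\eta$ and $\nu$ modulo $\Q\gamma_i$ gives its \emph{$i$-components}. A superscript $[i]$ denotes the sum of the terms with $\eta\in\Q\gamma_i$. This operation is a ring homomorphism.

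\begin{lemma}\label{lem-wall}
Each $i$-component of $\HC_i:=\HC(\HC^{[i]})^{-1}$ is an $r_i$-invariant finite difference operator with rational coefficients. Each $i$-component of $p/p^{[i]}$ is an $r_i$-invariant Laurent polynomial.
\end{lemma}
\begin{proof}
In rank~1 there is nothing to prove. Otherwise take an operator $D$ of type $\mu$, with $(\mu,\gamma_j)=0$ exactly for $j=i$. The $i$-components of $g/h\in\mathcal O$ are found by successive division by $h^{[i]}$. They are therefore rational, and forming them commutes with $r_i$. So the $i$-components of $D$ are rational and $r_i$-invariant.

By the midpoint argument, $\mu$ is the only shift of $D$ in $\mu+\Q\gamma_i$. By \eqref{eq-top}, $a_\mu^{[i]}$ is constant, and we scale it to $1$. Now $D\HC_i=\HC_iD^{[i]}$ and $\HC_i^{[i]}=1$. Let $G$ be the component of $\HC_i$ of class $(\eta,\nu)$, where $\eta\notin\Q\gamma_i$. The equation expresses
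\[
T_\mu G-GT_\mu=(q^{-(\mu,\eta)}-1)\,GT_\mu
\]
as a finite sum of products of components of $D$ and components of $\HC_i$ with smaller $(\mu,\eta+\nu)$. Since $(\mu,\eta)>0$, the first claim follows by induction.

For $\nu\in\Q\gamma_i$, this recursion involves only the components of $a_\mu T_\mu$. Those of $a_\mu$ are Laurent polynomials by Lemma~\ref{lem-poles}. This gives the second claim.
\end{proof}

\begin{theorem}\label{thm-rigid}
Two admissible families with the same rank-1 reductions are equal.
\end{theorem}
\begin{proof}
Let $\HC,\HC'$ be their series. Lemma~\ref{lem-hc} gives $\HC^{[i]}=\HC'^{[i]}$, so $G:=\HC\HC'^{-1}$ equals $\HC_i\HC_i'^{-1}$ for every $i$. By Lemma~\ref{lem-wall}, the set of shifts occurring in $G$ is $W$-stable. They are all $\le0$, so only the shift $0$ occurs and $G=p/p'$. By the second part of that lemma, the support of $p/p'$ is $W$-stable too. Hence $G=1$. The operators of the two families therefore commute with each other, and both have simple joint spectrum.
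\end{proof}

\subsection{Macdonald--Koornwinder Polynomials}
Let $\sq=Q^{1/2}$. Call $(a,b,c,d)$ \emph{regular} if $abcd/Q=\pm q^r$ with $r\in\Q_{>0}$, and put
\begin{equation}\label{eq-A}
A(x)=\frac{(1-ax)(1-bx)(1-cx)(1-dx)}{(1-x^2)(1-Qx^2)}.
\end{equation}
The Askey--Wilson polynomials of base $Q$ are the monic symmetric eigenfunctions of $A(x)(T-1)+A(x^{-1})(T^{-1}-1)$ \cite{AW85}. A quadruple $(a,-a,\sq,-\sq)$ is of \emph{Rogers form}. It gives the Rogers (continuous ultraspherical) polynomials of base $Q^2$ and parameter $t=a^2$. The following is a variant of the $q$-Bochner theorem \cite{GH96}.

\begin{lemma}\label{lem-bochner}
Let an admissible family have an operator $D$ of type $\mu$ with $(\mu,\gamma_i^\vee)=1$. Suppose that the coefficients $\kappa_+$ of $T_\mu$ and $\kappa_-$ of $T_{r_i\mu}$ in $D_0$ are non-zero. Then $p^{[i]}/Tp^{[i]}$ is proportional to a function \eqref{eq-A} with $abcd/Q=\kappa_+/\kappa_-$, of Rogers form if $\gamma_i\notin2\Lambda$. If this quadruple is regular, the $P_{i,m}$ are its Askey--Wilson polynomials.
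\end{lemma}
\begin{proof}
By $r_i$-invariance, the leading $i$-component of $D$ is $D'T_{\mu-\gamma_i/2}$ with
\[
D'=g(x)T+g_0(x)+g(x^{-1})T^{-1},\qquad g(\infty)=\kappa_+,\quad g(0)=\kappa_- .
\]
The $P_\lambda^{[i]}$ are eigenfunctions of $D^{[i]}$. Varying $\lambda$ orthogonally to $\gamma_i$ separates the components of $D^{[i]}$, so the $P_{i,m}$ are eigenfunctions of $D'$.

Apply \eqref{eq-isolate} to $D'$ with $f_{\nu'}=x+x^{-1}$. It shows that $(1-x^2)(1-Qx^2)g$ is a Laurent polynomial, hence a quartic. As $D'1$ is constant, $D'$ is the Askey--Wilson operator up to a factor and an additive constant. If $\gamma_i\notin2\Lambda$, then $g_0=0$ and $g\in k(x^2)$. In that case \eqref{eq-isolate} gives $g=(\kappa_--\kappa_+x^2)/(1-x^2)$. Finally use \eqref{eq-top}.
\end{proof}

Attach a regular quadruple to each $W$-orbit of $R$, of Rogers form for roots outside $2\Lambda$. Write $A_\gamma$ and $Q_\gamma$ for the data of $\gamma\in R$. We recall the results of Macdonald, Cherednik, Koornwinder, Noumi and Sahi in the twisted case \cite[\S\S4.4, 5.3]{Mac03}, \cite[\S9.3]{Sto}.

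There are commuting operators $D^\mu$ of type $\mu$ ($\mu\in\Lambda^+$) that preserve $k[\Lambda]^W$ and have
\begin{equation}\label{eq-mk}
a_\mu\propto\prod_{\gamma\in R^+}\ \prod_{j=0}^{(\mu,\gamma^\vee)-1}A_\gamma(Q_\gamma^je^{\gamma/2}).
\end{equation}
They are triangular. The diagonal entry of $D^\mu$ at $\lambda$ is $m_\mu(h_\lambda)$, for a point with $h_\lambda(\gamma_i)=q^{(\lambda,\gamma_i)}a_ib_ic_id_i/Q_i$. By regularity these points lie in distinct $W$-orbits. The monic joint eigenfunctions $P^{\rm MK}_\lambda$ are the \emph{Macdonald--Koornwinder polynomials}. By the Pieri formula, $m_\mu P_\lambda^{\rm MK}$ involves only $P^{\rm MK}_{\lambda+\nu}$ with $\nu$ in the convex hull of $W\mu$. So they form an admissible family.

\begin{corollary}\label{cor-mk}
Let the rank-1 reductions of an admissible family be Askey--Wilson polynomials with regular parameters, of Rogers form whenever $\gamma_i\notin2\Lambda$. Then conjugate simple roots carry the same parameters, and $P_\lambda=P_\lambda^{\rm MK}$.
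\end{corollary}
\begin{proof}
By Lemma~\ref{lem-wall}, the coefficients of $e^{-\eta}$ and $e^{-r_j\eta}$ in $\log p$ agree for $\eta\notin\Q\gamma_j$. If $i$ and $j$ are joined by a simple bond, then $r_ir_j\gamma_i=\gamma_j$. So $p^{[i]}$ and $p^{[j]}$ are the same series in $x$. Lemma~\ref{lem-hc} and \eqref{eq-top} in rank~1 show that $p^{[i]}$ determines $A$. Conjugate simple roots are joined by a chain of simple bonds, so $P^{\rm MK}_\lambda$ is defined.

By Lemma~\ref{lem-bochner} for $D^{\varpi_i}$ and by \eqref{eq-mk}, the $P^{\rm MK}_\lambda$ have the given rank-1 reductions. Now apply Theorem~\ref{thm-rigid}.
\end{proof}

\section{Radial Parts}\label{sec-rad}
The following reduction is that of Casselman and Mili\v ci\'c \cite{CM82}; quantum versions are in \cite{Le04,MS25}. We keep track of the coefficient ring and of the shifts.

\begin{lemma}\label{lem-rad}
For $\mu\in X^+$ there is a finite sum $\Rad(z_\mu)=\sum a_\nu T_\nu$ over $\nu\in\Lambda$, $\nu\le2\tilde\mu$, with $a_\nu\in\mathcal O\otimes\End\Hom(\Gamma,\Gamma')$, such that
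\[
\Rad(z_\mu)\Res\Phi=\chi_\mu(\lambda)\Res\Phi\qquad(\lambda\in X^+,\ \Phi\in\mathcal E(\lambda)).
\]
\end{lemma}
\begin{proof}
The $\rho$-shift is irrelevant here, so put $\Psi(g)=\sum_\nu f\pi_\nu gv\,e^{\tilde\nu}$. Then $\Psi(K_\nu g)=T_\nu\Psi(g)$ for $\nu\in\Lambda$, $\Psi(gb)=\Psi(g)b$ for $b\in\B$, and $\Psi(F_jg)=F_j\Psi(g)$ for black $j$. For white $i$, the $\B'$-linearity of $f$ gives
\begin{equation}\label{eq-left}
\Psi(F_ig)=e^{-\tilde\alpha_i}(B_i'-\bm t_iT_{-\alpha_i})\Psi(g)-\bm d_ie^{-2\tilde\alpha_i}\Psi(Y_iK_i^{-1}g).
\end{equation}
We claim that for each word $g$ as in Lemma~\ref{lem-iwasawa}, $\Psi(g)$ arises from $\Psi(1)$ by an operator with shifts $\le0$ and coefficients as stated, independent of $\Phi$.

Use induction on the number $n$ of white letters. By (B2), $\U_n^-\B=\sum_l g_l\B$ for finitely many monomials $g_l\in\U_n^-$. By \eqref{eq-left} and Lemma~\ref{lem-iwasawa},
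\[
\Psi(g_l)=\sum_{l'}N_{ll'}\Psi(g_{l'})+(\text{terms known by induction}),
\]
where the $N_{ll'}$ are polynomials in the $e^{-\tilde\alpha_i}$ without constant term. So $1-N$ is invertible over $\mathcal O$, which proves the claim. The lemma follows from \eqref{eq-centre}, as $K_{2\mu}\in K_{2\tilde\mu}\M$.
\end{proof}

\begin{remark}\label{rem-twist}
Let $\chi$ be a character of $\B$ that equals $\epsilon$ on $\U_\bullet$. Then $(\chi\otimes1)\Delta$ sends $B_i$ to the generator with the \emph{twisted parameters}
\[
\bm c_i^\chi=\bm c_i\,\chi(K_{\tau i}K_i^{-1}),\qquad\bm s_i^\chi=\chi(B_i)
\]
(cf.\ \cite{Mee25}). Let $\Gamma=\chi$ and $\Gamma'=\chi'$ be such characters. To find the coefficient of $T_{2\tilde\mu}$ above, we may discard all terms in $\mathcal K$ of non-zero degree. The remaining steps use the parameters and characters only through the twisted parameters, apart from the scalar $\chi(K_{\mu+\Theta\mu})$. So this coefficient is proportional to the one for the ZSF with twisted parameters.
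\end{remark}

\begin{proposition}\label{prop-family}
Suppose that all $\Res\phi_\mu$ are $W$-invariant, and let $(\Gamma',\Gamma)$ be small with bottom $\lambda_0$. Then
\[
\Res\Phi_{\lambda_0+\lambda}\propto P_\lambda\Res\Phi_{\lambda_0}\qquad(\lambda\in\Lambda^+)
\]
for an admissible family $(P_\lambda)$. For every $\mu\in X^+$, this family has an operator of type $2\tilde\mu$ with eigenvalues $\chi_\mu(\lambda_0+\lambda)$.
\end{proposition}
\begin{proof}
The product $\phi_\mu\Phi_{\lambda_0+\lambda}$ is a linear combination of the $\Phi_{\lambda_0+\lambda+\nu}$ with $\nu$ a weight of $L(\mu)$. The leading terms show that $\nu=\mu$ occurs. For $\lambda=0$ this triangular system can be inverted, which defines the $P_\lambda$. For general $\lambda$ it gives (A2).

Choose a functional $\ell$ on $\Hom(\Gamma,\Gamma')$ that does not kill the leading coefficient of $\Res\Phi_{\lambda_0}$. The operator
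\[
g\mapsto\ell\big(\Rad(z_\mu)(g\Res\Phi_{\lambda_0})\big)\big/\ell(\Res\Phi_{\lambda_0})
\]
has coefficients in $\mathcal O$ and the stated eigenvalues. These show that $a_{2\tilde\mu}(\infty)$ is a non-empty sum of powers of $q$, so it is not zero. Finally, the $\chi_\mu$ separate dominant weights, so (A1) holds.
\end{proof}

\section{Computation in Rank 1}\label{sec-rk1}
Let the diagram have rank~1. Then $x=e^\varpi$ and $\sq^2=Q=q^{|\varpi|^2}$. Write $L_m=L(m\varpi)$ and $\phi_m=\phi_{m\varpi}$.

\begin{proposition}\label{prop-rk1}
$\Res\phi_m$ is proportional to the $m$-th Askey--Wilson polynomial of base $Q$ with the following parameters.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
\text{type}&(a,b,c,d)\\\hline
\mathsf{AI}_1&(\sq u/u',\ -\sq uu',\ \sq u'/u,\ -\sq/(uu'))\\
\mathsf{AIV}_n&(\sq^n\bm d_1/\bm c_1,\ (-1)^{n-1}\sq\,\bm c_n/\bm d_1,\ \sq^n\bm c_1/\bm d_1,\ (-1)^{n-1}\sq\,\bm c_1/\bm d_n)\\
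\mathsf S_N&(\sq^{N-2},\ -\sq^{N-2},\ \sq,\ -\sq)\\
\mathsf{CII}_n&(\sq^{2n-1},\ \sq^{2n-3},\ -\sq^3,\ -\sq)\\
\mathsf{FII}&(\sq^{11},\ \sq^5,\ -\sq^7,\ -\sq)\\\hline
\mathsf C_n^*&(\sqrt{-1}\,\sq^{2n},\ -\sqrt{-1}\,\sq^{2n},\ \sq,\ -\sq)\\
\mathsf G_2^*&(\sq^5,\ \zeta\sq^3,\ \zeta^2\sq^3,\ \sq)\\
\mathsf H(\mathfrak{so}_N)&(\sq^{N-3},\ \sq^{N-5},\ \sq^3,\ \sq)\\
\mathsf H(\mathfrak g),\ \mathfrak g\text{ exceptional}&(\sq^{h-1},\ \sq^{2h/3-1},\ \sq^{h/3+1},\ \sq)
\end{array}
\]
Here $\zeta$ is a primitive cube root of unity and $h$ is the dual Coxeter number.
\end{proposition}

The first five rows are known \cite{Koo93,DN98,Le04,Sug99,Han26}. In the second row, \cite[Lemma~6.3]{Sch26} has the exponent $n+1$ in place of $n$; the value $n$ is forced by $abcd=Qq^{2(\rho,\varpi)}$.

\subsection{Non-Hermitian Cases}
We first prove the proposition for all types but $\mathsf{AI}_1$ and $\mathsf{AIV}_n$. We compute the three-term recurrence from its poles and from Weyl's dimension formula. Take $\B'=\B$ for now, also in type $\mathsf C_n^*$.

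Let $V=L_1$, and let $\delta$ be its Frobenius--Schur indicator. Thus $\delta=-1$ for $\mathsf C_n^*$ and $\delta=1$ otherwise. The parameters in the table satisfy
\[
a^2=\delta q^{2(\rho,\varpi)},\qquad abcd=Qa^2 .
\]
Put $Z=\sq^m$ and $y=aZ^2$.

Let $v_m,f_m$ be the invariants of $L_m$. For $j\in\{-1,0,1\}$ let $\Pi_j$ project $V\otimes L_m$ onto its $L_{m+j}$-isotypic component. By Proposition~\ref{prop-ch}, $f_1\otimes f_m$ kills all other components. The map $(f_1\otimes1)\Pi_j(v_1\otimes\cdot)$ is $\B$-linear, so there are scalars $c_j(m)$ with
\[
(f_1\otimes f_m)\Pi_j(v_1\otimes\cdot)=c_j(m)f_m .
\]
Let $G\in\End(V)\otimes\U$ act on each isotypic component by a scalar, say by $g_j$ on that of $L_{m+j}$. Then
\begin{equation}\label{eq-G}
\sum_jg_jc_j(m)=\big\langle(f_1\otimes1)G(v_1\otimes1)\big\rangle,\qquad
\langle g\rangle:=\frac{f_m(g\xi_{m\varpi})}{f_m(\xi_{m\varpi})}.
\end{equation}

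Let $\U^\flat$ be generated by $\U_\bullet$ and the white $F_i,\hat E_i,K_i^{-1}$. Let $\U^\sharp$ be generated by $\U_\bullet$ and the white $F_iK_i,E_i,K_i$. Both are left coideals. We compute $\langle g\rangle$ by induction on the number of white letters, using \eqref{eq-comm} and $f_mF_i=-\bm c_if_mY_iK_i^{-1}$. This shows that $\langle g\rangle$ is always a Laurent polynomial in $Z$. It is a polynomial in $Z^{-1}$ for $g\in\U^\flat$. Using $f_mF_iK_i=-\bm c_if_mY_i$ instead, we see that it is a polynomial in $Z$ for $g\in\U^\sharp$.

\begin{lemma}\label{lem-c-poles}
The $c_j$ are rational functions of $Z$. The functions
\[
(\delta Qy^2-1)c_1+(\delta Qy^{-2}-1)c_{-1},\qquad(1-y^4)(1-\delta Qy^{\pm2})c_{\pm1}
\]
are Laurent polynomials. If $\varpi=\beta/2$, then so are $(1-y^4)c_{\pm1}$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the universal R-matrix. Then $\mathcal R_{21}\mathcal R$ acts on $L(\nu)\subset L(\lambda)\otimes L(\mu)$ by $q^{C(\nu)-C(\lambda)-C(\mu)}$, where $C(\lambda)=(\lambda,\lambda+2\rho)$ \cite{Dri90}. Up to a constant, its eigenvalues for $j=1,0,-1$ are $\delta Qy^2$, $1$, $\delta Qy^{-2}$. They are distinct for all $m\ge0$. Apply \eqref{eq-G} to $G=1$ and $G=(\mathcal R_{21}\mathcal R)^{\pm1}$, and solve the three equations.

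If $\varpi=\beta/2$, the weights of $f_1\otimes f_m$ lie in $(m+1)\varpi+\Z\beta$, by the grading argument of Proposition~\ref{prop-ch}. So $c_0=0$, and the equations for $G=1$ and $G=\mathcal R_{21}\mathcal R$ give the last claim.
\end{proof}

\begin{lemma}\label{lem-c-infty}
The $c_j$ are finite at $Z=0$ and $Z=\infty$. The value at $Z=\infty$ is $f_1\pi_{j\varpi}v_1$.
\end{lemma}
\begin{proof}
Let $z=z_\varpi$. Its eigenvalue $\chi(m)$ on $L_m$ has the extreme terms $\delta y^{\pm2}$. Apply \eqref{eq-G} to $G=\Delta(z^l)$ for $l=0,1,2$, and divide by $\chi(m)^l$. By \eqref{eq-centre},
\[
(\phi_1\otimes1)\Delta(z^l)\in K_{2l\varpi}\U^\flat\cap K_{-2l\varpi}\U^\sharp ,
\]
so the right side is finite at $0$ and $\infty$. The matrix $(\chi(m+j)/\chi(m))^l$ tends there to the invertible matrices $(Q^{\mp2jl})$. This proves finiteness.

Let $J\subset\U^\flat$ be the ideal generated by the white $K_i^{-1}$. For $g\in J$, the function $\langle g\rangle$ vanishes at $\infty$. Modulo $\U\otimes J$ we have $\Delta(g)\equiv1\otimes g$ for the white generators, and $\phi_1$ is $\U_\bullet$-invariant. Hence
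\[
(\phi_1\otimes1)\Delta(z^l)\equiv\phi_1(K_{2l\varpi})z^l\pmod{K_{2l\varpi}J}.
\]
So $\sum_jQ^{2jl}c_j(\infty)=\sum_jQ^{2jl}f_1\pi_{j\varpi}v_1$ for $l=0,1,2$.
\end{proof}

\begin{lemma}\label{lem-c-dim}
With $A$ as in \eqref{eq-A}, we have $c_1(m)\,A(1/(Qy))=c_{-1}(m+1)\,A(y)$.
\end{lemma}
\begin{proof}
Scale the invariant form $\ev\colon V\otimes V\to k$ so that $\ev(v_1\otimes\cdot)=f_1$. Choose embeddings $\iota\colon L_{m+1}\to V\otimes L_m$ and $\iota'\colon L_m\to V\otimes L_{m+1}$. Both are unique up to scalars. So
\[
\theta=(\ev\otimes1)(1\otimes\iota')\iota,\qquad\theta'=(\ev\otimes1)(1\otimes\iota)\iota'
\]
are non-zero scalars, and $\Pi_1=\theta^{-1}\iota(\ev\otimes1)(1\otimes\iota')$. The projection $\Pi_{-1}$ on $V\otimes L_{m+1}$ is given likewise. Write $(f_1\otimes f_m)\iota=\sigma f_{m+1}$ and $(f_1\otimes f_{m+1})\iota'=\sigma'f_m$. Then
\[
c_1(m)=\sigma\sigma'/\theta,\qquad c_{-1}(m+1)=\sigma\sigma'/\theta'.
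\]
The quantum traces $\theta\dim_qL_{m+1}$ and $\theta'\dim_qL_m$ are the same closed diagram, except that $\ev$ is rotated. This rotation multiplies it by $\delta$. Hence
\[
c_1(m)\dim_qL_m=\delta\,c_{-1}(m+1)\dim_qL_{m+1}.
\]
On the other hand, with $\kappa$ running over $a,b,c,d$,
\[
\frac{A(y)}{A(1/(Qy))}=a^{-2}\,\frac{1-Q^2y^2}{1-y^2}\prod_\kappa\frac{1-\kappa y}{1-Qy/\kappa}.
\]
By Weyl's dimension formula it remains to check that
\begin{equation}\label{eq-weyl}
\prod_{(\alpha,\varpi)>0}\big(1-q^{2(m\varpi+\rho,\alpha)}\big)=(1-y^2)\prod_\kappa\frac{(Qy/\kappa;Q)_\infty}{(\kappa y;Q)_\infty},
\end{equation}
where $\alpha$ runs over the roots of $\mathfrak g$ and the right side telescopes to a finite product.

Scale the form so that $|\varpi|^2=2$. The factors on the left are then $1-Q^{m(\alpha,\varpi)+(\alpha,\rho)}$. The table lists the values of $(\alpha,\rho)$, with $[j,l]=\{j,j+1,\dots,l\}$.
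\[
\small\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&(\alpha,\varpi)=1&(\alpha,\varpi)=2\\\hline
\mathsf S_N&&N-2,\ 2\cdot[1,N-3]\\
\mathsf C_n^*&&2\cdot([1,2n-1]\setminus\{n\})\\
\mathsf{CII}_n&[1,2n-3]\setminus\{n-1\},\ [2,2n-2]\setminus\{n\}&[2n-2,2n]\\
\mathsf{FII}&[1,10]\setminus\{3,8\}&11,\ 2\cdot[3,8]\\
\mathsf G_2^*&1,\ 4&5\\
\mathsf H(\mathfrak{so}_N)&[1,N-4],\ [2,N-5],\ [\frac N2-2,\frac N2-1]&N-3\\
\mathsf H(\mathsf G_2)&1,\ \frac43,\ \frac53,\ 2&3\\
\mathsf H(\mathsf F_4),\mathsf H(\mathsf E_n)&[1,h-2],\ [\frac h6+1,\frac{5h}6-2],\ [\frac h3,\frac{2h}3-1]&h-1
\end{array}
\]
The only further factors are $1-Q^{4m+4n}$ for $\mathsf C_n^*$, and $(1-Q^{3m+6})(1-Q^{3m+9})$ for $\mathsf G_2^*$. Splitting all factors into ones linear in $Q^m$ gives \eqref{eq-weyl} in each row.
\end{proof}

\begin{lemma}\label{lem-c}
$c_{\pm1}(m)=a^{-2}A(y^{\pm1})$.
\end{lemma}
\begin{proof}
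By Lemma~\ref{lem-c-dim}, there is a rational function $r$ with
\[
c_1=r(Z)A(y),\qquad c_{-1}=r(Z/\sq)A(y^{-1}).
\]
It is finite at $0$ and $\infty$ by Lemma~\ref{lem-c-infty}. Let $\mathcal P$ consist of $\pm\sqrt{-1},a,b$ if $\varpi=\beta/2$, and of $\pm\sqrt{-1},a,b,c,d$ if $\varpi=\beta$. By Lemma~\ref{lem-c-poles}, both
\[
r\prod_{\kappa\in\mathcal P}(1-\kappa y)\qquad\text{and}\qquad r\prod_{\kappa\in\mathcal P}(1-Qy/\kappa)
\]
are Laurent polynomials. So a pole of $r$ requires $\kappa\kappa'=Q$ for some $\kappa,\kappa'\in\mathcal P$. For $\varpi=\beta/2$ this does not happen, and $r$ is constant.

For $\varpi=\beta$ it happens only for $\kappa=\kappa'=d$. So $r$ has at most two simple poles, at $dy=1$. Then $r(Z)-r(Z/\sq)$ has at most four poles, and it vanishes at $0$ and $\infty$. Consider the four points $Z$ with $y^2=1$. There $(Qy^2-1)A(y)$ and $(Qy^{-2}-1)A(y^{-1})$ have opposite non-zero residues. So the first Laurent polynomial of Lemma~\ref{lem-c-poles} forces $r(Z)=r(Z/\sq)$ at these points. Having six zeros, the difference vanishes, and $r$ is again constant.

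Finally $c_1(\infty)=1$ and $A(\infty)=a^2$.
\end{proof}

Lemmas~\ref{lem-c-infty} and~\ref{lem-c} give $f_1\pi_{-\varpi}v_1=a^{-2}$. So the unshifted restriction of $a(\phi_1-\phi_1(1))$ is $x+x^{-1}-a-a^{-1}$ in the variable $x=ae^\varpi$.

The $L_{m+j}$-component of $\phi_1\phi_m$ has the value $c_j(m)\phi_m(1)$ at $1\in\U$. For $j=1$ this component is $\phi_{m+1}$, and $c_1(m)\ne0$. Hence all $\phi_m(1)$ are non-zero, and the restrictions $\psi_m$ of $\phi_m/\phi_m(1)$ satisfy
\[
(x+x^{-1}-a-a^{-1})\psi_m=\frac{A(y)}a(\psi_{m+1}-\psi_m)+\frac{A(y^{-1})}a(\psi_{m-1}-\psi_m).
\]
Since $abcd=Qa^2$, this is the Askey--Wilson recurrence \cite{AW85}. For $\delta=1$, passing to $x$ is the $\rho$-shift. For $\mathsf C_n^*$, the sign $\bm d=-\bm c$ in \eqref{eq-norm} replaces $e^{-\beta}$ by $-e^{-\beta}$, which absorbs the factor $\sqrt{-1}$ in $a$. \qed

\subsection{Hermitian Cases}
We may take $\sq=q$. We may also take $u'$, respectively $\bm d_1$, generic, since both sides of the claim are Laurent polynomials in it. Treat $\mathsf{AI}_1$ as the case $n=1$. Let $w_1,\dots,w_{n+1}$ be the standard basis of $L(\omega_1)$, with $F_jw_j=w_{j+1}$.

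As in \cite[\S8.1]{Sch26}, direct substitution shows that the following $v$ and $f$ transform by characters $\chi$ and $\chi'$. Their matrix coefficient $\Phi$ has $\Res\Phi\propto x^{1/2}(1-b/x)$, with $b$ as in the table.
\begin{itemize}
\item $\mathsf{AI}_1$: $v=w_1+uw_2$ and $f=w_1^*+u'w_2^*$. Twisting multiplies $u$ and $u'$ by $q$.
\item $\mathsf{AIV}_n$: $v=w_1-\bm c_1^{-1}w_{n+1}$ and $f=w_1^*-(-1)^nq^{1-n}\bm d_nw_{n+1}^*$. Twisting divides $\bm c_1,\bm d_1$ by $q$ and multiplies $\bm c_n,\bm d_n$ by $q$.
\end{itemize}
Define $v',f',\Phi'$ on $L(\omega_n)$ by the same formulas for the twisted parameters. For $\mathsf{AIV}_n$ we reverse the diagram, and for $\mathsf{AI}_1$ we represent the twisted parameters by $-1/(qu)$ and $-1/(qu')$. Then $v\otimes v'$ and $f\otimes f'$ are invariant, and
\[
\Res(\Phi\Phi')=q^{-n}(x+x^{-1}-b-b^{-1}).
\]
Now $\Phi\Phi'-\phi_1$ is constant, and each $\phi_m$ is a polynomial in $\phi_1$. So all $\Res\phi_m$ are symmetric. By Proposition~\ref{prop-family} and Lemma~\ref{lem-bochner} for $z_{\omega_1}$, they are Askey--Wilson polynomials whose parameters have product $q^{2n+2}$.

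The pair $(\chi',\chi)$ is small with bottom $\omega_1$, by Proposition~\ref{prop-ch}(1), \eqref{eq-string} and the products $\phi_m\Phi$. Let $A^{\rm tw}$ belong to the ZSF with twisted parameters. By Remark~\ref{rem-twist}, the operator of the family of $(\chi',\chi)$ has leading coefficient proportional to
\[
A^{\rm tw}(x)\,\frac{1-b/(Qx)}{1-b/x}.
\]
By Lemma~\ref{lem-bochner} this has no pole at $x=b$, so $1/b$ is a parameter of $A^{\rm tw}$. Twisting multiplies $b$ by $q^2$. So $d=q^2/b$ is a parameter of the untwisted $A$. For $\mathsf{AI}_1$, the symmetries $u\mapsto-1/u$ and $u'\mapsto-1/u'$ give the other three. For $\mathsf{AIV}_n$, reversing the diagram gives $b$.

It remains to find the last two parameters for $\mathsf{AIV}_n$; their product is $q^{2n}$. The invariant form $\ev$ and the invariant tensor $\iota$ of $L(\omega_1)\otimes L(\omega_n)$ both have the coefficients $(-q)^{j-1}$ at $w_j\otimes w'_{n+2-j}$. With $a,c$ as in the table, we get
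\[
\Phi\Phi'-\phi_1=\frac{\ev(v\otimes v')\,(f\otimes f')(\iota)}{\ev(\iota)}
=-q^{-n}\frac{(1-ab)(1-bc)(1-q^2)}{b\,(1-q^{2n+2})}.
\]
The first Askey--Wilson polynomial has the value $\frac{(1-ab)(1-bc)(1-bd)}{b(1-abcd)}$ at $x=b$. Comparing the two shows that the missing parameters have sum $a+c$, so they are $a$ and $c$. \qed

\section{Link with Macdonald}\label{sec-link}
\begin{theorem}\label{thm-zsf}
Let $(I_\bullet,\tau)$ be a generalised Satake diagram of finite type. Let $\B$ and $\B'$ have any parameters satisfying \eqref{eq-par}, normalised by \eqref{eq-norm}. Then
\[
\Res\phi_\lambda=q^{-(\rho,\lambda)}P_\lambda^{\rm MK}\qquad(\lambda\in\Lambda^+),
\]
where $\gamma_i$ carries the parameters of $I[i]$ from Proposition~\ref{prop-rk1}. Up to scalars these are all elementary ZSF, unless $u_i^2$ and $u_i'^2$ both lie in $-q_i^\Z$ for some $i\in\mathcal S$.
\end{theorem}
\begin{proof}
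The last statement is Proposition~\ref{prop-ch}(3). Both sides of the formula are Laurent polynomials in the $u_i'$ ($i\in\mathcal S$); on the right this holds because the eigenvalues of the $D^\mu$ do not depend on them. So we may take them generic. Then $(\epsilon,\epsilon)$ is small with bottom $0$.

Fix a white node $i$, and decompose $L(\lambda)$ into simple modules over the Levi subalgebra for $I[i]$. The components of the invariant vector and functional are invariant for the rank-1 coideals. Moreover $(\rho,\gamma_i)$ can be computed inside $I[i]$. By Proposition~\ref{prop-rk1}, each summand therefore contributes to $\Res\phi_\lambda$ a multiple of $e^\nu P(e^{\gamma_i/2})$, where $\nu\perp\gamma_i$ and $P$ is an Askey--Wilson polynomial for $I[i]$. Hence $\Res\phi_\lambda$ is $W$-invariant. By Proposition~\ref{prop-family}, the $q^{(\rho,\lambda)}\Res\phi_\lambda$ form an admissible family.

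Only the summand generated by $\xi_\lambda$ has weights in $\lambda+\Q\gamma_i$. So the rank-1 reduction at $i$ consists of the Askey--Wilson polynomials for $I[i]$, whose parameters are regular. If $\gamma_i\notin2\Lambda$, then $I[i]$ is $\mathsf S_N$, $\mathsf C_n^*$, or $\mathsf{AI}_1$ with $\bm s_i=\bm t_i=0$. In each case the parameters have Rogers form. Corollary~\ref{cor-mk} finishes the proof.
\end{proof}

\begin{remark}
Among the new cases of higher rank are Koornwinder polynomials of base $\sq^2$ with the following parameters $(a,b,c,d;t)$, in Bourbaki's numbering.
\begin{align*}
\mathfrak{so}_N\ (N\ge4r+3),\ I_\circ=\{2,4,\dots,2r\}&:\quad(\sq^{N-4r+1},\sq^{N-4r-1},\sq^3,\sq;\ \sq^4),\\
\mathsf E_7,\ I_\circ=\{1,6\}&:\quad(\sq^9,\sq^7,\sq^3,\sq;\ \sq^8),\\
\mathsf E_8,\ I_\circ=\{1,8\}&:\quad(\sq^{17},\sq^{11},\sq^7,\sq;\ \sq^{12}).
\end{align*}
\end{remark}

\section{Small Types}\label{sec-small}
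\begin{theorem}\label{thm-small}
In the setting of Theorem~\ref{thm-zsf}, assume that no $I[i]$ is of type $\mathsf C_n^*$ or $\mathsf G_2^*$. Let $(\Gamma',\Gamma)$ be small with bottom $\lambda_0$. Then
\[
\Res\Phi_{\lambda_0+\lambda}\propto P_\lambda^{\rm MK}\Res\Phi_{\lambda_0}\qquad(\lambda\in\Lambda^+),
\]
for parameters that satisfy
\[
a_ib_ic_id_i/Q_i=q^{(\lambda_0+\rho,\gamma_i)}.
\]
In particular $t_i=q^{(\lambda_0+\rho,\gamma_i)}$ for $\gamma_i\notin2\Lambda$. This determines all parameters unless $R$ is of type $\mathsf C_r$, $r\ge1$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm-zsf} and Proposition~\ref{prop-family} give an admissible family. By Corollary~\ref{cor-mk}, it suffices to find for each $i$ an operator as in Lemma~\ref{lem-bochner} with $\kappa_+/\kappa_-=q^{(\lambda_0+\rho,\gamma_i)}$. Let $s$ be the reflection of $X\otimes\Q$ in $\gamma_i$. It belongs to the Weyl group of $I[i]$, except in type $\mathsf S_N$ with $N$ even.

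Suppose first that $I[i]$ is neither $\mathsf{FII}$ nor $\mathsf H(\mathsf E_8)$. Then some fundamental weight $\mu$ has $(2\mu,\gamma_i^\vee)=1$. Take the first node for $\mathsf{AI}_1$, $\mathsf{AIV}_n$ and $\mathsf{CII}_n$, a spin node for $\mathsf S_N$, and a node of comark~$1$ for $\mathsf H(\mathfrak g)$. For the operator of $z_\mu$ we have
\[
\kappa_\pm=\sum_\nu q^{2(\lambda_0+\rho,\nu)}.
\]
The sum runs, with multiplicities, over the weights with $(2\nu,\gamma_i^\vee)=\pm1$ of the simple module of highest weight $\mu$ for the Levi subalgebra of $I_\bullet\cup I[i]$.

If $s$ lies in the Weyl group, then $\nu\mapsto s\nu=\nu-\gamma_i/2$ matches the two sums and gives the required ratio. Otherwise $s$ exchanges the two half-spin modules. The two spin nodes then give the ratios $\kappa^{\pm1}q^{(\lambda_0+\rho,\gamma_i)}$, where $\kappa$ is a quotient of sums of powers of $q$. Both ratios equal $a_ib_ic_id_i/Q_i$ by Lemma~\ref{lem-bochner}. So $\kappa^2=1$, and putting $q=1$ shows $\kappa=1$.

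The types $\mathsf{FII}$ and $\mathsf H(\mathsf E_8)$ occur only as the whole diagram. Grade modules by $(\nu,\varpi^\vee)$, and let $L(\mu)$ have dimension $52$, respectively $3875$. Both $L(\varpi)$ and $L(\mu)$ have top degree~$2$. Their dimensions in degrees $(2,1)$ are
\[
\mathsf{FII}:\ (1,8)\text{ and }(7,8),\qquad\mathsf H(\mathsf E_8):\ (1,56)\text{ and }(133,968).
\]
Choose $\kappa$ so that the operator $D$ of $z_\mu-\kappa z_\varpi$ has no term $T_{2\varpi}$ in $D_0$. At $q=1$, the coefficient of $T_\varpi$ in $D_0$ becomes $8-7\cdot8$, respectively $968-133\cdot56$, so it is non-zero. Hence $D=\HC D_0\HC^{-1}$ has type $\varpi$. The $s$-invariance of characters again gives the required ratio.
\end{proof}

We do not know whether Theorem~\ref{thm-small} holds for the two excluded types.

\section{Limits of the Identification}\label{sec-limits}
The class of diagrams in Theorem~\ref{thm-zsf} cannot be enlarged. Suppose that $I[i]=\{i,j\}$ is of type $\mathsf A_2$ with $j$ black, and let $f\ne0$ be an invariant functional on $L(\lambda)$. The Levi submodule generated by $\xi_\lambda$ is a symmetric power of the vector representation. On it, $\M$-invariance confines $f$ to the weight $\lambda$. If $(\lambda,\alpha_i)>0$, it contains a vector $w\neq0$ of weight $\lambda-\alpha_i-\alpha_j$, and $f(B_iw)=\bm c_if(Y_iK_i^{-1}w)\ne0$. So $\phi_\lambda$ can exist only if $(\lambda,\alpha_i)=0$.

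The algebras $\B_{\bm c,\bm s}$ are also of interest for certain isolated values of $\bm s_i$ with $i\notin\mathcal S$. These were found by Baseilhac and Belliard \cite{BB10}; see also \cite[\S1.1]{RV20}. One might expect Macdonald polynomials for all of them. The following choice shows otherwise.

\begin{proposition}
Let $\mathfrak g$ be of type $\mathsf G_2$, with $I_\bullet=\emptyset$, $q_1=q$ and $q_2=q^3$. Let $\bm t=0$ and $\bm s_i=[u]_i$, where $u^2=-q^3$. Then $\phi_{2m\omega_1}$ exists for all $m\ge0$. The restrictions of these functions are not Macdonald polynomials of type $\mathsf G_2$ for any base and parameters.
\end{proposition}
\begin{proof}
The seven weights of $L(\omega_1)$ form a path. Its $1$-strings have dimensions $2,3,2$, and its $2$-strings have dimensions $1,2,1,2,1$. On each $i$-string, $B_i$ is tridiagonal with non-zero off-diagonal entries, so an eigenfunctional is non-zero at both ends. Eigenfunctionals with common eigenvalues can therefore be glued along the path.

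By \eqref{eq-string}, the eigenvalue $[u/q]_1=[u/q^2]_1$ occurs on every $1$-string, and $[u]_2=[u/q^3]_2$ occurs on every $2$-string. This gives a functional that transforms by a character, with twisted parameters $(u_1,u_2)=(u/q,u)$. For those parameters, $[u]_1=[u/q^3]_1$ occurs on every $1$-string, which gives a second functional. The tensor product of the two is $\B$-invariant and does not kill the highest vector. Tensor powers and duality yield invariant vectors in all $L(2m\omega_1)$.

By Proposition~\ref{prop-rk1}, the rank-1 reduction at node~$1$ has base $q^2$ and parameters $\pm qu,\pm q/u$. Write it as $P_m=x^m+g_mx^{m-2}+\cdots$ and put $z=q^{2m}$. By Lemma~\ref{lem-hc}, $g_m=g(z)$ for a rational function $g$ and almost all $m$. The Askey--Wilson recurrence gives
\begin{equation}\label{eq-g2}
1+g(z)-g(q^2z)=\frac{(1-z)^2(1-q^3z)(1-q^{-3}z)}{(1-q^2z^2)(1-q^{-2}z^2)}.
\end{equation}

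Macdonald polynomials of type $\mathsf G_2$, twisted or not, reduce to Rogers polynomials, by the argument of Corollary~\ref{cor-mk} (cf.\ \cite{LS08}). For those of base $Q'$ and parameter $t$,
\[
g_m=\frac{(1-t)(1-Q'^m)}{(1-Q')(1-tQ'^{m-1})}.
\]
So $g(q^2z)$ would be a M\"obius transform of $g(z)$. The critical points of $g$ would then be stable under $z\mapsto q^2z$, hence contained in $\{0,\infty\}$. Thus $g$ would be a M\"obius function of some $z^l$, and \eqref{eq-g2} would have degree at most~$2$ in $z^l$. Its zeros force $l=1$, but it has degree~$4$.
\end{proof}

\begin{thebibliography}{NDS97}
\bibitem[AW85]{AW85} R.~Askey and J.~Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. 54 (1985), no.~319.
\bibitem[BB10]{BB10} P.~Baseilhac and S.~Belliard, \emph{Generalized $q$-Onsager algebras and boundary affine Toda field theories}, Lett. Math. Phys. 93 (2010).
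\bibitem[CM82]{CM82} W.~Casselman and D.~Mili\v ci\'c, \emph{Asymptotic behavior of matrix coefficients of admissible representations}, Duke Math. J. 49 (1982).
\bibitem[DN98]{DN98} M.~Dijkhuizen and M.~Noumi, \emph{A family of quantum projective spaces and related $q$-hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem[Dri90]{Dri90} V.~Drinfeld, \emph{On almost cocommutative Hopf algebras}, Leningrad Math. J. 1 (1990).
\bibitem[EK94]{EK94} P.~Etingof and A.~Kirillov Jr., \emph{Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. 1 (1994).
\bibitem[GH96]{GH96} F.~A.~Gr\"unbaum and L.~Haine, \emph{The $q$-version of a theorem of Bochner}, J. Comput. Appl. Math. 68 (1996).
\bibitem[Han26]{Han26} S.~Han, \emph{Spherical functions of the quantum symmetric pair of type FII}, arXiv:2611.19024.
\bibitem[JL94]{JL94} A.~Joseph and G.~Letzter, \emph{Separation of variables for quantized enveloping algebras}, Amer. J. Math. 116 (1994).
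\bibitem[KM26]{KM26} S.~Kolb and S.~Meereboer, \emph{Integrability, branching and specialization for quantum symmetric pairs}, arXiv:2612.50754.
\bibitem[Kol14]{Kol14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).
\bibitem[Koo93]{Koo93} T.~Koornwinder, \emph{Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. 24 (1993).
\bibitem[Le04]{Le04} G.~Letzter, \emph{Quantum zonal spherical functions and Macdonald polynomials}, Adv. Math. 189 (2004).
\bibitem[LS08]{LS08} G.~Letzter and J.~Stokman, \emph{Macdonald difference operators and Harish-Chandra series}, Proc. London Math. Soc. 97 (2008).
\bibitem[Mac03]{Mac03} I.~G.~Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, 2003.
\bibitem[Mee25]{Mee25} S.~Meereboer, \emph{Quantum spherical functions of type $\chi$ as Macdonald--Koornwinder polynomials}, arXiv:2502.19232.
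\bibitem[MS25]{MS25} S.~Meereboer and P.~Schl\"osser, \emph{Quantum matrix spherical functions as orthogonal polynomials}, arXiv:2511.23367.
\bibitem[NDS97]{NDS97} M.~Noumi, M.~Dijkhuizen and T.~Sugitani, \emph{Multivariable Askey--Wilson polynomials and quantum complex Grassmannians}, Fields Inst. Commun. 14 (1997).
\bibitem[OS05]{OS05} A.~Oblomkov and J.~Stokman, \emph{Vector valued spherical functions and Macdonald--Koornwinder polynomials}, Compos. Math. 141 (2005).
\bibitem[RV20]{RV20} V.~Regelskis and B.~Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\mathfrak g)$ in terms of generalized Satake diagrams}, Bull. London Math. Soc. 52 (2020).
\bibitem[Sch26]{Sch26} P.~Schl\"osser, \emph{Zonal spherical functions of quantum symmetric pairs}, arXiv:2606.27901.
\bibitem[Sto]{Sto} J.~Stokman, \emph{Macdonald--Koornwinder polynomials}, Chapter~9 in Encyclopedia of Special Functions, Vol.~2, Cambridge University Press, 2020.
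\bibitem[Sug99]{Sug99} T.~Sugitani, \emph{Zonal spherical functions on quantum Grassmann manifolds}, J. Math. Sci. Univ. Tokyo 6 (1999).
\end{thebibliography}
\end{document}
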